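\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{_{\mathrm{inv}}}
\newcommand{\pc}{\mathrm{P}\C^{k}}
\newcommand{\mc}{\mathrm{M}_{k}(\C)}
\newcommand{\lerg}{\textup{\textbf{($\Lin$-erg)}}}
\newcommand{\pur}{\textup{\textbf{(Pur)}}}

\title[Exponential mixing for stochastic Schr\"odinger equations]
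{A Short Proof of Exponential Mixing for Stochastic Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pure state of a continuously monitored quantum system follows a jump-diffusion on projective space. Benoist, Fraas, Pautrat and Pellegrini showed that, under a purification condition and an ergodicity condition on the mean evolution, this process has a unique invariant measure, which attracts every initial law exponentially fast in Wasserstein distance. We give a short proof of their theorem in its full generality. One application of the It\^o isometry shows that the associated linear equation contracts areas on average. Expanding the initial vector in a fixed basis then shows that the transition semigroup maps Lipschitz functions exponentially close to quadratic forms, and on quadratic forms it acts as the mean evolution. No almost sure limit and no estimator of the state are needed.
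\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an open quantum system with Hilbert space $\C^k$, $k\geq2$. Its states form the set $\cD_k$ of positive semidefinite $k\times k$ matrices of unit trace. In the Markovian regime the mean state at time $t$ is $\e^{t\Lin}(\rho_0)$, where $\Lin$ is a Lindblad operator \cite{GKS,Li}:
\begin{equation}\label{eq:L}
\Lin(\rho)=K\rho+\rho K^*+\sum_{i\in I}V_i\rho V_i^*,\qquad K=-\ii H-\frac12\sum_{i\in I}V_i^*V_i .
\end{equation}
Here $I$ is finite, $V_i\in\mc$ and $H=H^*\in\mc$. The first of our two assumptions concerns this mean evolution.
\begin{description}
\item[\lerg] Among the nonzero orthogonal projectors $\pi$ with $\Lin(\pi\mc\pi)\subset\pi\mc\pi$, exactly one is minimal.
\end{description}

To describe the monitoring, split $I$ into diffusive channels $I_b$ and counting channels $I_p$, either of which may be empty. Write $L_i=V_i$ for $i\in I_b$ and $C_j=V_j$ for $j\in I_p$. The state conditioned on the measurement record solves
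\begin{equation}\label{eq:SME}
\begin{aligned}
\dd\rho_t=\Lin(\rho_{t-})\,\dd t
&+\sum_{i\in I_b}\Big(L_i\rho_{t-}+\rho_{t-}L_i^*-\tr\big((L_i+L_i^*)\rho_{t-}\big)\rho_{t-}\Big)\,\dd B_i(t)\\
&+\sum_{j\in I_p}\Big(\frac{C_j\rho_{t-}C_j^*}{\tr(C_j\rho_{t-}C_j^*)}-\rho_{t-}\Big)\big(\dd N_j(t)-\tr(C_j\rho_{t-}C_j^*)\,\dd t\big),
\end{aligned}
\end{equation}
where the $B_i$ are independent Brownian motions and $N_j$ jumps at rate $\tr(C_j\rho_{t-}C_j^*)$. For a vector $x\neq0$, denote by $\hat x$ its class in the projective space $\pc$ and by $\pi_{\hat x}$ the orthogonal projector onto $\C x$. A solution started at $\pi_{\hat x_0}$ has the form $\rho_t=\pi_{\hat x_t}$. The Markov process $(\hat x_t)_t$ is the \emph{quantum trajectory}, and \eqref{eq:SME} written for a unit representative of $\hat x_t$ is the \emph{stochastic Schr\"odinger equation}. The second assumption is the purification condition.
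\begin{description}
\item[\pur] If $\pi$ is an orthogonal projector of rank at least two, then one of the matrices $\pi(L_i+L_i^*)\pi$, $i\in I_b$, or $\pi C_j^*C_j\pi$, $j\in I_p$, is not a scalar multiple of $\pi$.
\end{description}

Conditions of this kind were shown to drive mixed states towards pure ones by Barchielli and Paganoni \cite{BP} and, in discrete time, by Maassen and K\"ummerer \cite{MK}. Benoist, Fraas, Pautrat and Pellegrini combined purification with ergodicity to obtain uniqueness of the invariant measure, first in discrete time \cite{BFPP1} and then for \eqref{eq:SME} in \cite{BFPP2}. The discrete-time theory has since been extended to a spectral gap \cite{BHP}, to trajectories that do not purify \cite{BPS} and to imperfect measurements \cite{ABBP}. The strategy of \cite{BFPP1} is adapted in \cite[Theorem~6.1]{Zhen} to give explicit constants for Clifford-driven chains. Bompais, Amini, Garrahan and Gu\c{t}\u{a} \cite{BAGG} found a Lyapunov function proof of exponential purification in discrete time.

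The purpose of this paper is a simpler proof of the main result of \cite{BFPP2}. We equip $\pc$ with the metric $d(\hat x,\hat y)=(1-|\langle x,y\rangle|^2)^{1/2}$, where $x$ and $y$ are unit representatives, and write $W_1$ for the associated Wasserstein distance of order one. The law of $\hat x_t$ when $\hat x_0$ has law $\mu$ is denoted by $\mu_t$.

\begin{thm}[{\cite[Theorem 1.1]{BFPP2}}]\label{thm:main}
Under {\pur} and {\lerg}, exactly one probability measure $\mu\inv$ on $\pc$ is invariant for $(\hat x_t)_t$. Moreover, there are constants $C,\lambda>0$ such that
\[W_1(\mu_t,\mu\inv)\leq C\e^{-\lambda t}\]
for every probability measure $\mu$ on $\pc$ and every $t\geq0$.
\end{thm}

Both the proof in \cite{BFPP2} and ours use the solution $S_t$ of the linear form of \eqref{eq:SME}. The former shows that the martingale $S_t^*S_t/\tr(S_t^*S_t)$ converges almost surely under a suitable measure, and that its limit has rank one. Exponential decay of $\ee\|\wedge^2S_t\|$ follows by subadditivity. The trajectory is then approximated by an evolved maximum likelihood estimator, whose law is controlled by a mixing estimate for the shift on measurement records. We replace these steps by two observations.
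\begin{enumerate}
\item By {\pur}, every plane has an orthonormal basis whose image under $S_1$ fails to be orthogonal with positive probability. Hence $S_1$ contracts areas on average (Lemma~\ref{lem:area}).
\item The expectation of $f(\hat x_n)$ is $\ee[\langle S_nx,S_nx\rangle f(\widehat{S_nx})]$. Expand the second $x$ in the canonical basis $(e_m)_m$, and in the $m$-th term replace $f(\widehat{S_nx})$ by $f(\widehat{S_ne_m})$. For Lipschitz $f$ each replacement costs at most an area, and the result is a quadratic form in $x$ (Proposition~\ref{prop:quad}).
\end{enumerate}
Expectations of quadratic forms are governed by $\e^{t\Lin}$, so the theorem follows.

The second observation is, to our knowledge, new in this subject. The other ingredients have the following sources. Controlling projective distances by areas is classical for products of random matrices \cite{BL}. Its use here, the use of the It\^o isometry to exploit {\pur}, and the division of time into two halves come from \cite{BFPP1,BFPP2}. Comparing laws of a filter through their barycenters is a classical idea, see \cite{Ku,Ka}. The closest precedent for the first observation is \cite{BAGG}, where $\sqrt{1-\tr\rho^2}$ is shown to contract strictly by an equality case and compactness argument, and the rate is expressed through $2\times2$ determinants. Lemma~\ref{lem:area} is a continuous-time counterpart for states of rank two. In that case the contraction factor depends only on a plane, so the analysis near pure states carried out in \cite{BAGG} is not required.

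Section~\ref{sec:model} recalls the standard construction of the process. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:pur} describes the invariant measures when {\lerg} is dropped. The relaxation of $\e^{t\Lin}$ under {\lerg} is a classical fact of linear algebra, which \cite{BFPP2} quotes from \cite{Wolf}; for completeness we prove it in Section~\ref{sec:mean}.

\section{Construction of the process}\label{sec:model}

This section uses neither assumption. Scalar products are linear in the second argument. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm.

\subsection{The linear equation}
Let $W_i$, $i\in I_b$, be standard Brownian motions and $N_j$, $j\in I_p$, Poisson processes of rate one, all independent under a probability $\pp$ with expectation $\ee$. Let $(S_t)_t$ be the right-continuous $\mc$-valued solution of
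\begin{equation}\label{eq:S}
\dd S_t=\Big(\big(K+\tfrac12\#I_p\,\Id\big)\,\dd t+\sum_{i\in I_b}L_i\,\dd W_i(t)+\sum_{j\in I_p}(C_j-\Id)\,\dd N_j(t)\Big)S_{t-},\qquad S_0=\Id .
\end{equation}
This is a linear equation driven by a L\'evy process with bounded jumps. Therefore $\sup_{s\leq t}\|S_s\|$ has moments of all orders, and
\begin{equation}\label{eq:flow}
S_{s+t}=S'_tS_s,\quad\text{where $S'_t$ has the law of $S_t$ and is independent of $S_s$.}
\end{equation}

We use the construction of quantum trajectories by change of measure \cite{BH}, which is also the one adopted in \cite{BFPP2}: for a unit vector $x$, the trajectory started at $\hat x$ is, up to time $t$, the process $(\widehat{S_sx})_{s\leq t}$ under the probability $\|S_tx\|^2\,\dd\pp$. We view any function $f$ on $\pc$ as a function on $\C^k$ by setting $f(x)=f(\hat x)$ and $f(0)=0$. The transition semigroup is then
\begin{equation}\label{eq:P}
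P_tf(\hat x)=\ee\big[\|S_tx\|^2f(S_tx)\big],\qquad\|x\|=1,
\end{equation}
and $\int f\,\dd\mu_t=\int P_tf\,\dd\mu$. If $f$ is continuous on $\pc$, then $y\mapsto\|y\|^2f(y)$ is continuous on $\C^k$, and $P_tf$ is continuous by dominated convergence. By the Krylov--Bogoliubov argument, every weak limit point of $\frac1T\int_0^T\mu_t\,\dd t$ as $T\to\infty$ is invariant. Since $\pc$ is compact, invariant probability measures exist.

\subsection{Evolution of scalar products}
Put $Y_i=W_i$ for $i\in I_b$ and $Y_j(t)=N_j(t)-t$ for $j\in I_p$. These are independent martingales, each with predictable quadratic variation $t$. Let $\Lin^*(A)=K^*A+AK+\sum_{i\in I}V_i^*AV_i$ be the adjoint of $\Lin$. For $A\in\mc$, It\^o's product rule gives
\[
\dd(S_t^*AS_t)=S_{t-}^*\Big(\Lin^*(A)\,\dd t+\sum_{i\in I_b}(L_i^*A+AL_i)\,\dd Y_i(t)+\sum_{j\in I_p}(C_j^*AC_j-A)\,\dd Y_j(t)\Big)S_{t-}.
\]
We draw two consequences. First, taking expectations gives $\ee[S_t^*AS_t]=\e^{t\Lin^*}(A)$. By \eqref{eq:P} with $f(\hat x)=\tr(A\pi_{\hat x})$, the barycenter $\rho_\mu=\int\pi_{\hat x}\,\dd\mu(\hat x)\in\cD_k$ therefore evolves by
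\begin{equation}\label{eq:bary}
\rho_{\mu_t}=\e^{t\Lin}(\rho_\mu).
\end{equation}
Second, take $A=\Id$, for which $\Lin^*(\Id)=0$. With $O_i=L_i+L_i^*$ for $i\in I_b$ and $O_j=C_j^*C_j-\Id$ for $j\in I_p$, we get
\begin{equation}\label{eq:scalar}
\langle S_tx,S_ty\rangle=\langle x,y\rangle+\sum_{i\in I}\int_0^t\langle S_{s-}x,O_iS_{s-}y\rangle\,\dd Y_i(s),\qquad x,y\in\C^k.
\end{equation}
In particular $\ee\|S_tx\|^2=\|x\|^2$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\ee\big[\|S_tx\|\,\|S_ty\|\big]\leq\|x\|\,\|y\|.
\end{equation}

\section{Exponential convergence to the invariant measure}\label{sec:proof}

Assumption {\lerg} enters only through the following classical statement (see \cite[Propositions 7.5 and 7.6]{Wolf}, or Section~\ref{sec:mean}).

\begin{thm}\label{thm:mean}
Under {\lerg}, there are $C_0,\kappa>0$ such that $\|\e^{t\Lin}(\rho-\sigma)\|_2\leq C_0\e^{-\kappa t}$ for all $\rho,\sigma\in\cD_k$ and $t\geq0$.
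\end{thm}

Assumption {\pur} enters only through the area spanned by two vectors,
\[a(x,y)=\big(\|x\|^2\|y\|^2-|\langle x,y\rangle|^2\big)^{1/2}.\]
For nonzero vectors, $a(x,y)=\|x\|\,\|y\|\,d(\hat x,\hat y)$. If $x$ and $y$ lie in a complex plane with orthonormal basis $(u,v)$, then
\begin{equation}\label{eq:det}
a(Sx,Sy)=a(x,y)\,a(Su,Sv)\qquad\text{for all }S\in\mc .
\end{equation}
Indeed, $a^2$ is the Gram determinant. So $a(Sx,Sy)=|\det T|\,a(Su,Sv)$, where $T$ is the matrix of $(x,y)$ in the basis $(u,v)$, and the case $S=\Id$ gives $|\det T|=a(x,y)$.

\begin{lem}\label{lem:area}
Under {\pur}, there is $q\in(0,1)$ such that $\ee\,a(S_nx,S_ny)\leq q^n\,a(x,y)$ for all $x,y\in\C^k$ and all integers $n\geq0$.
\end{lem}

\begin{proof}
For an orthonormal pair $(u,v)$ let $h(u,v)=\ee\,a(S_1u,S_1v)$. We claim that $h(u,v)<1$. By \eqref{eq:det} this number depends only on the plane spanned by $u$ and $v$, so we are free to choose the orthonormal basis. Let $\pi$ be the orthogonal projector onto the plane. By {\pur}, some $\pi O_\ell\pi$ is not a multiple of $\pi$. Choose the basis so that $v$ is not an eigenvector of $\pi O_\ell\pi$, which means that $\langle u,O_\ell v\rangle\neq0$. By \eqref{eq:scalar} and the It\^o isometry,
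\[\ee\,|\langle S_1u,S_1v\rangle|^2=\sum_{i\in I}\ee\int_0^1|\langle S_su,O_iS_sv\rangle|^2\,\dd s>0,\]
because the integrand with $i=\ell$ is right-continuous and positive at $s=0$. Thus the inequality $a(S_1u,S_1v)\leq\|S_1u\|\,\|S_1v\|$ is strict with positive probability, and \eqref{eq:CS} proves the claim.

The orthonormal pairs form a compact set, on which $h$ is continuous by dominated convergence. Hence $h\leq q$ for some $q\in(0,1)$. Now \eqref{eq:det} gives the case $n=1$, and \eqref{eq:flow} gives the general case by induction.
\end{proof}

Let $\mathrm{Lip}_1$ be the set of $1$-Lipschitz functions $f:\pc\to[-1,1]$. Since $\pc$ has diameter one, Kantorovich--Rubinstein duality reads $W_1(\mu,\nu)=\sup_{f\in\mathrm{Lip}_1}\int f\,\dd(\mu-\nu)$. Every $f\in\mathrm{Lip}_1$ satisfies
\begin{equation}\label{eq:lip}
|\langle y,z\rangle|\,|f(y)-f(z)|\leq a(y,z),\qquad y,z\in\C^k,
\end{equation}
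as the left side vanishes if $y$ or $z$ does, and is at most $\|y\|\,\|z\|\,d(\hat y,\hat z)$ otherwise. The next proposition is the main step.

\begin{prop}\label{prop:quad}
Assume {\pur} and let $n\geq0$ be an integer. For every $f\in\mathrm{Lip}_1$ there is $A\in\mc$ with $\|A\|_2\leq\sqrt k$ such that
\begin{equation}\label{eq:quad}
|P_nf(\hat x)-\langle x,Ax\rangle|\leq\sqrt k\,q^n\qquad\text{for all unit vectors }x.
\end{equation}
Consequently, for all probability measures $\mu$ and $\nu$ on $\pc$,
\begin{equation}\label{eq:key}
W_1(\mu_n,\nu_n)\leq\sqrt k\,\big(2q^n+\|\rho_\mu-\rho_\nu\|_2\big).
\end{equation}
\end{prop}

\begin{proof}
Define $A$ on the canonical basis by
\[Ae_m=\ee\big[f(S_ne_m)\,S_n^*S_ne_m\big],\qquad m=1,\dots,k.\]
By \eqref{eq:CS}, $|\langle x,Ae_m\rangle|\leq1$ for every unit vector $x$. So each column of $A$ has norm at most one, and $\|A\|_2\leq\sqrt k$. For a unit vector $x=\sum_mc_me_m$, insert $\|S_nx\|^2=\sum_mc_m\langle S_nx,S_ne_m\rangle$ in \eqref{eq:P} to obtain
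\[P_nf(\hat x)-\langle x,Ax\rangle=\sum_{m=1}^kc_m\,\ee\Big[\langle S_nx,S_ne_m\rangle\,\big(f(S_nx)-f(S_ne_m)\big)\Big].\]
By \eqref{eq:lip} and Lemma~\ref{lem:area}, each expectation has modulus at most $q^n$. Since $\sum_m|c_m|\leq\sqrt k$, this proves \eqref{eq:quad}. Integrating \eqref{eq:quad} against $\mu$ and against $\nu$ gives
\[\int f\,\dd(\mu_n-\nu_n)\leq2\sqrt k\,q^n+\big|\tr\big(A(\rho_\mu-\rho_\nu)\big)\big|,\]
and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an invariant probability measure $\mu\inv$. Given $\mu$ and $t\geq0$, let $n=\lfloor t/2\rfloor$ and $s=t-n\geq t/2$. Apply \eqref{eq:key} to $\mu_s$ and $(\mu\inv)_s=\mu\inv$. By \eqref{eq:bary} and Theorem~\ref{thm:mean},
\[W_1(\mu_t,\mu\inv)\leq\sqrt k\,\big(2q^n+\|\e^{s\Lin}(\rho_\mu-\rho_{\mu\inv})\|_2\big)\leq\sqrt k\,\big(2q^{t/2-1}+C_0\e^{-\kappa t/2}\big).\]
This is the required bound, with $\lambda=\frac12\min(\kappa,-\log q)$ and $C=\sqrt k\,(2/q+C_0)$. If $\mu$ is itself invariant, letting $t\to\infty$ gives $\mu=\mu\inv$.
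\end{proof}

\begin{rmq}
The choice of $A$ comes from the familiar fact that a map $g:\C^k\to\C^k$ with $\langle g(x),y\rangle=\langle x,g(y)\rangle$ for all $x,y$ must be linear. The map $g(x)=\ee[f(S_nx)S_n^*S_nx]$ has this symmetry up to an error $q^na(x,y)$, and $A$ is the linear map that agrees with $g$ on the canonical basis.
\end{rmq}

\section{Invariant measures under {\bf(Pur)} alone}\label{sec:pur}

Inequality \eqref{eq:key} does not use {\lerg}. It therefore also gives the following form of the classification of invariant measures in \cite[Section~4]{BFPP2}.

\begin{prop}
Under {\pur}, the map $\mu\mapsto\rho_\mu$ is an affine bijection from the invariant probability measures of $(\hat x_t)_t$ onto $\cD_k\cap\ker\Lin$.
\end{prop}

\begin{proof}
The map is affine, and takes values in $\cD_k\cap\ker\Lin$ by \eqref{eq:bary}. If $\mu$ and $\nu$ are invariant and $\rho_\mu=\rho_\nu$, then \eqref{eq:key} gives $W_1(\mu,\nu)\leq2\sqrt k\,q^n$ for every $n$, so $\mu=\nu$. Given $\rho\in\cD_k\cap\ker\Lin$, its spectral decomposition provides a probability measure $\mu$ with $\rho_\mu=\rho$. By \eqref{eq:bary} every $\mu_t$ has barycenter $\rho$. Any limit point of $\frac1T\int_0^T\mu_t\,\dd t$ is then an invariant measure with barycenter $\rho$.
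\end{proof}

\section{Relaxation of the mean evolution}\label{sec:mean}

We close with a proof of Theorem~\ref{thm:mean}, for which we claim no novelty. It rests on Lindblad's dissipation identity \cite{Li}, a standard tool for this purpose; see \cite{Fr,SW,Wolf} for related results.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Call a subspace \emph{stable} if $K$ and all the $V_i$ map it into itself. An orthogonal projector $\pi$ satisfies $\Lin(\pi\mc\pi)\subset\pi\mc\pi$ if and only if its range is stable. Sufficiency is clear from \eqref{eq:L}. For necessity put $\pi'=\Id-\pi$. Then $\pi'\Lin(\pi)\pi'=0$ forces $\pi'V_i\pi=0$ for all $i$, after which $\pi'\Lin(\pi)\pi=0$ reads $\pi'K\pi=0$. So {\lerg} provides a nonzero stable subspace $E$ contained in every nonzero stable subspace.

Suppose that $\Lin^*(A)=\ii\omega A$ with $\omega\in\R$ and $A\neq0$. We show that $AE=E$ and $\omega=0$. Normalize $\|A\|=1$, so that $D=\Id-A^*A$ is positive semidefinite with nonzero kernel. Expanding with $K+K^*=-\sum_iV_i^*V_i$ gives the dissipation identity
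\[\sum_{i\in I}[A,V_i]^*[A,V_i]=\Lin^*(A^*A)-\Lin^*(A)^*A-A^*\Lin^*(A),\]
whose right side here equals $-\Lin^*(D)$. For $x\in\ker D$ we thus have
\[DKx+\sum_{i\in I}V_i^*DV_ix+\sum_{i\in I}[A,V_i]^*[A,V_i]x=0.\]
Taking the scalar product with $x$ gives $DV_ix=0$ and $[A,V_i]x=0$ for all $i$, and then $DKx=0$ as well. Hence $\ker D$ is stable and contains $E$. In particular $A$ is isometric on $E$, and for $x\in E$,
\[V_iAx=AV_ix,\qquad\ii\omega Ax=\Lin^*(A)x=AKx-KAx.\]
These relations show that $AE$ is stable. It has the dimension of $E$, so $AE=E$. The second relation now says that $K|_E$ is similar to $K|_E-\ii\omega\,\Id_E$, and comparing traces gives $\omega=0$.

If $c$ is an eigenvalue of $A|_E$, then $A-c\,\Id$ lies in $\ker\Lin^*$ and does not map $E$ onto $E$. By the previous paragraph it vanishes. So the only eigenvalue of $\Lin^*$ on the imaginary axis is $0$, with eigenspace $\C\,\Id$. The semigroup $\e^{t\Lin^*}:A\mapsto\ee[S_t^*AS_t]$ is bounded by \eqref{eq:CS}, which excludes eigenvalues with positive real part and a nontrivial Jordan block at $0$. Therefore $0$ is an algebraically simple eigenvalue of $\Lin$ and all the others have negative real part. Since $\tr\circ\Lin=0$, these others are the eigenvalues of $\Lin$ on the traceless matrices, where $\e^{t\Lin}$ consequently decays exponentially.
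\end{proof}

\end{document}
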